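\documentclass{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\No}{\mathcal{N}}
\newcommand{\Do}{\mathcal{D}}
\newcommand{\Vo}{\mathcal{V}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Uniform asymptotics of the solitonic potentials\\ of the heat operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the solitonic $\tau$-function and potential of the heat operator at finite points of the $x$-plane, with constants independent of the number of solitons and of the coefficient matrix. All zeros of $\tau$ lie within horizontal distance $2.1/\delta$ of the soliton web, where $\delta$ is the least gap between the spectral parameters. Farther from the web the potential is an explicit sum of soliton tails, up to a controlled remainder. Away from the vertices of the web a regular potential is exponentially close to a KdV multisoliton. The known sector and ray asymptotics follow, with explicit remainders.
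\end{abstract}

\section{Introduction}

The Kadomtsev--Petviashvili II (KPII) equation
\begin{equation}
(u_{t}-6uu_{x_{1}}+u_{x_{1}x_{1}x_{1}})_{x_{1}}=-3u_{x_{2}x_{2}}
\end{equation}
is integrated by means of the heat operator $-\partial_{x_2}+\partial_{x_1}^2-u(x)$, $x=(x_1,x_2)$. Its multisoliton solutions are $u=-2\partial_{x_1}^2\log\tau$, where $\tau$ is a sum of exponentials built from real parameters $\kappa_1<\dots<\kappa_{\No}$ and the maximal minors of an $\No\times N_b$ matrix $\Do$. These potentials do not decay in all directions, so the spectral theory of the operator depends on a precise knowledge of their behavior on the plane.

Boiti, Pempinelli and Pogrebkov \cite{BPP} described this behavior at infinity, assuming that $\No$ coefficients $z_n$ of $\tau$ are positive and allowing any sign for the others. They found $\No$ rays, along which $u$ tends to single solitons. In the sectors between the rays $\tau$ equals one exponential times $z_n+o(1)$. For matrices with nonnegative minors the rays were studied in \cite{BK,BC,CK}. Kodama and Williams \cite{KW1,KW2} determined them for every real $\Do$ and generic $\kappa_n$. They also described the contour plot at large times. We call this plot, with the constant factors of the exponentials retained, the web.

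These results concern limits with $\kappa_n$ and $\Do$ fixed. They do not say how far from the web one must go before the dominant exponential governs $\tau$ and $u$. Termwise estimation gives a poor answer, since there are up to $\binom{\No}{N_b}$ terms. For general exponential sums the distance from the zeros to the tropical variety is bounded in terms of the number of terms or the spacing of the frequencies \cite{AKNR,EPR,F}. Here the frequencies are $(\sum_{i\in I}\kappa_i,\sum_{i\in I}\kappa_i^2)$, and they may coincide even when the $\kappa_n$ are well separated, as for $\{1,5,6\}$ and $\{2,3,7\}$.

We show that the least gap $\delta$ between the $\kappa_n$ alone fixes this distance. Let $d(x)$ be the horizontal distance from $x$ to the web. For every real or complex $\Do$ and every $\No$, the function $\tau$ has no zeros where $\delta d\ge2.1$. Where $\delta d\ge4$, the potential is a sum of at most $N_b(\No-N_b)$ explicit exponentials, with an error of at most $55e^{-\delta d}$ times the sum of their moduli. We prove a corresponding estimate along the edges of the web, and a necessary and sufficient condition for boundedness at infinity. No genericity of the $\kappa_n$ is assumed. To our knowledge, estimates of this uniformity have not been given before. The idea is to write $\tau$, divided by its dominant term, as a determinant containing a Cauchy matrix, and to control that matrix by Hilbert's inequality.

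Section 2 introduces the web and the determinant representation. Section 3 contains the main estimates and their consequences at infinity. Section 4 adds lower bounds for regular potentials and locates their crests. Optimality is discussed in Section 5.

\section{Multisoliton potentials and their webs}

We use the notation of \cite{BPP}. Let $N_a,N_b\ge1$ and $\No=N_a+N_b\ge3$; the case $\No=2$ is a single soliton. Put
\begin{equation}
K_n(x)=\kappa_nx_1+\kappa_n^2x_2,\qquad \delta=\min_n(\kappa_{n+1}-\kappa_n),\qquad n_0=\min\{N_a,N_b\}.
\end{equation}
Let $\Vo=(\kappa_n^{\,l-1})$ be the $N_b\times\No$ Vandermonde matrix and $e^{K}=\diag\{e^{K_n}\}$. Let $\Do$ be a complex $\No\times N_b$ matrix with at least two nonzero maximal minors. Then
\begin{equation}
u=-2\partial_{x_1}^2\log\tau,\qquad \tau=\det(\Vo e^{K}\Do)=\sum_I\tau_I,\qquad \tau_I=f_I\exp\sum_{i\in I}K_i.
\end{equation}
Here $I$ runs over the $N_b$-element subsets of $\{1,\dots,\No\}$, and $f_I$ is the product of the minors of $\Vo$ and $\Do$ indexed by $I$. The KPII evolution multiplies row $n$ of $\Do$ by $e^{-4\kappa_n^3t}$, so estimates uniform in $\Do$ are uniform in time. We call $\Do$ \emph{nonnegative} if it is real and all $f_I\ge0$. In that case $\tau>0$ and $u$ is regular.

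\begin{definition}
For $f_I\ne0$, the \emph{face} $P_I$ is the closed convex polygon, possibly empty or degenerate, on which $|\tau_I|\ge|\tau_J|$ for all $J$. The \emph{web} $\Gamma$ consists of the points belonging to at least two faces. Its \emph{vertices} are the extreme points of the faces. We put
\[
d(x)=\inf\{|s|:(x_1+s,x_2)\in\Gamma\}.
\]
\end{definition}

We also need a distance to the vertices. Call the distinct values of $\kappa_m+\kappa_n$, $m<n$, the \emph{slopes}. For $y\in\mathbb{R}^2$ let $[y]$ be the second smallest of the numbers $|y_1+cy_2|$, where $c$ runs over the slopes. This function is continuous, homogeneous and positive for $y\ne0$, so it is comparable with $|y|$. If the slopes are $\eta$-separated, then $[y]\ge\eta|y_2|/2$; for $\kappa_n\in\delta\mathbb{Z}$ one can take $\eta=\delta$. Set
\begin{equation}
\varrho(x)=\min\{[v-x]:v\text{ is a vertex}\},
\end{equation}
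with $\varrho=\infty$ if there are no vertices.

Fix $I$ with $f_I\ne0$. In what follows $i\in I$, $j\notin I$, and $I-i+j$ denotes $I$ with $i$ replaced by $j$. We define the \emph{weights}
\begin{equation}\label{rho}
\rho_{ij}(x)=\frac{\tau_{I-i+j}(x)}{\tau_I(x)}=\frac{f_{I-i+j}}{f_I}\,e^{(\kappa_j-\kappa_i)(x_1+(\kappa_i+\kappa_j)x_2)},
\end{equation}
and write $L_{ij}=|\kappa_j-\kappa_i|\ge\delta$. Introduce the matrices
\begin{equation}
H_{ij}=\frac1{\kappa_j-\kappa_i},\qquad B_{ji}(x)=(\kappa_j-\kappa_i)\rho_{ij}(x).
\end{equation}
We denote the operator norm by $\|\cdot\|$ and the trace norm by $\|\cdot\|_1$. The latter is at most the sum of the moduli of the entries.

The identity in the next lemma is the known Grammian form of $\tau$ \cite{BPPP,CLM}. We include its short proof.

\begin{lemma}\label{det}
For all $x\in\mathbb{C}^2$,
\begin{equation}
\tau(x)=\tau_I(x)\det\bigl(1+HB(x)\bigr),\qquad\text{and}\qquad\|H\|\le\pi/\delta .
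\end{equation}
\end{lemma}

{\sl Proof.\/} Let $W=e^K\Do$. Split the columns of $\Vo$ and the rows of $W$ according to $I$ and its complement $I'$. Then $\Vo W=\Vo_I(1+XY)W_I$, where $X=\Vo_I^{-1}\Vo_{I'}$ and $Y=W_{I'}W_I^{-1}$. Cramer's rule gives $X_{ij}Y_{ji}=\rho_{ij}$. With $Q(k)=\prod_{i\in I}(k-\kappa_i)$, Lagrange interpolation gives
\[
X_{ij}=\frac{Q(\kappa_j)}{Q'(\kappa_i)}H_{ij}.
\]
Conjugation by $\diag\{Q'(\kappa_i)\}$ therefore turns $XY$ into $HB$.

The Hilbert inequality of Montgomery and Vaughan \cite{MV} states that, for $\delta$-separated real $\kappa_n$ and all complex $a_n$,
\[
\Bigl|\sum_{m\ne n}\frac{a_m\bar a_n}{\kappa_m-\kappa_n}\Bigr|\le\frac\pi\delta\sum_n|a_n|^2 .
\]
The matrix of this form is skew-Hermitian, so its norm is at most $\pi/\delta$. The matrix $H$ is one of its submatrices. $\blacksquare$

\begin{lemma}\label{schur}
Let $m\ge1$, $\delta d\ge m$, $q=e^{-\delta d}$ and $s_m=\sum_{r\ge1}r^mq^r$. If $|A_{ji}|\le L_{ij}^me^{-dL_{ij}}$ for all $i,j$, then
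\begin{equation}
\|A\|\le2\delta^ms_m,\qquad \sum_{i,j}|A_{ji}|\le2n_0\delta^ms_m .
\end{equation}
\end{lemma}

{\sl Proof.\/} The function $L^me^{-dL}$ decreases for $L\ge\delta$. The $r$th parameter on either side of a given one is at distance at least $r\delta$ from it. Hence every absolute row sum and column sum of $A$ is at most $2\delta^ms_m$. The first bound is Schur's test. The second follows by summing over the rows or over the columns, whichever are fewer. $\blacksquare$

The next lemma converts distances into bounds on the weights.

\begin{lemma}\label{geom}
Let $x\in P_I$. Then
\begin{enumerate}
\item $|\rho_{ij}(x)|\le e^{-L_{ij}d(x)}$ for all $i,j$;
\item there is a slope $c$ such that $|\rho_{ij}(x)|\le e^{-L_{ij}\varrho(x)/2}$ whenever $\kappa_i+\kappa_j\ne c$.
\end{enumerate}
\end{lemma}

{\sl Proof.\/} On $P_I$ all $|\rho_{ij}|\le1$. So if $x\pm y\in P_I$, then \eqref{rho} gives
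\begin{equation}\label{seg}
|\rho_{ij}(x)|\le\exp\bigl(-L_{ij}|y_1+(\kappa_i+\kappa_j)y_2|\bigr).
\end{equation}
The open horizontal segment of half-length $d(x)$ centered at $x$ does not meet $\Gamma$, so it lies in $P_I$. This proves the first statement.

Suppose $\varrho(x)<\infty$. Take a square centered at $x$, so large that $[v-x]\ge\varrho(x)$ on its boundary. Each extreme point $v$ of the intersection of $P_I$ with this square is a vertex or lies on the boundary of the square. In both cases $[v-x]\ge\varrho(x)$. By Carath\'eodory's theorem $x$ is a convex combination of at most three such points, and one of them, $v$, has coefficient at least $1/3$. Then $(3x-v)/2$ is a convex combination of the same points. Thus $x\pm y\in P_I$ for $y=(v-x)/2$, and we apply \eqref{seg}, with $c$ a slope minimizing $|y_1+cy_2|$.

If $\varrho=\infty$, the argument works with any finite number in its place. As there are finitely many slopes, one of them serves for arbitrarily large numbers. $\blacksquare$

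\section{Asymptotic behavior of the $\tau$-function and potential}

We begin with the interior of the faces. Put
\[
S_m(x)=\sum_{i,j}L_{ij}^m|\rho_{ij}(x)| .
\]
The letter $C$ denotes absolute constants.

\begin{theorem}\label{th1}
Let $f_I\ne0$, $x\in\mathbb{R}^2$, and suppose that
\begin{equation}\label{hyp}
|\rho_{ij}(x)|\le e^{-dL_{ij}}\quad\text{for all }i,j.
\end{equation}
This holds, in particular, for $x\in P_I$ and $d=d(x)$. Put $q=e^{-\delta d}$.
\begin{enumerate}
\item If $\delta d\ge2.1$, then $\tau(z)\ne0$ for every $z\in\mathbb{C}^2$ with $\operatorname{Re}z=x$. For real $\Do$, the sign of $\tau(x)$ is that of $f_I$.
\item If $\delta d\ge4$, then at the point $x$
\begin{align}
&\Bigl|\log\frac{\tau}{\tau_I}-\sum_{i,j}\rho_{ij}\Bigr|\le12\,q\,S_1/\delta,\label{logtau}\\
&\Bigl|u+2\sum_{i,j}L_{ij}^2\rho_{ij}\Bigr|\le110\,q\,S_2,\label{tails}\\
&|u|\le4n_0\delta^2q\,(1+64q).\label{upper}
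\end{align}
\item If $\delta d\ge5$, then $\bigl|\partial_{x_1}^2u+2\sum_{i,j}L_{ij}^4\rho_{ij}\bigr|\le CqS_4$.
\end{enumerate}
\end{theorem}

{\sl Proof.\/} The moduli of the weights depend only on $\operatorname{Re}z$. By Lemmas \ref{det} and \ref{schur},
\begin{equation}
\|HB\|\le\beta:=2\pi s_1=\frac{\pi}{2\sinh^2(\delta d/2)}.
\end{equation}
Since $2\sinh^2(1.05)>3.144$, we have $\beta<1$ for $\delta d\ge2.1$. Then $\det(1+\theta HB)\ne0$ for $0\le\theta\le1$, which proves the first statement.

Let $\delta d\ge4$. Summing the series for $s_m$ gives
\[
s_1\le1.04q,\qquad s_2\le q(1+4.2q)\le1.08q,\qquad s_3\le1.16q .
\]
Hence $\beta\le6.54q\le0.12$. We have $\tr HB=\sum\rho_{ij}$ and $\|HB\|_1\le\pi S_1/\delta$. The series for $\tr\log(1+HB)$ then bounds the left side of \eqref{logtau} by $\beta\|HB\|_1/(2-2\beta)$, which gives \eqref{logtau}.

Let primes denote $x_1$-derivatives and put $R=(1+HB)^{-1}H$. Then
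\[
\|R\|\le3.6/\delta,\qquad R=H-HBR,\qquad R'=-RB'R .
\]
Since $\log\tau_I$ is linear in $x$,
\begin{equation}\label{second}
-\frac u2=(\tr RB')'=\tr HB''-\tr HBRB''-\tr RB'RB' .
\end{equation}
The entries of the $m$th derivative $B^{(m)}$ are $(\kappa_j-\kappa_i)^{m+1}\rho_{ij}$, so the first term is $\sum L_{ij}^2\rho_{ij}$. In each of the other terms we use the trace norm for a factor with the fewest derivatives, and Lemma \ref{schur} for the other one:
\begin{align*}
|\tr HBRB''|&\le\frac\pi\delta\cdot\frac{S_2}\delta\cdot\frac{3.6}\delta\cdot2\delta^3s_3\le27qS_2,\\
|\tr RB'RB'|&\le\Bigl(\frac{3.6}\delta\Bigr)^2S_2\cdot2\delta^2s_2\le28qS_2 .
\end{align*}
This proves \eqref{tails}. Together with $S_2\le2n_0\delta^2s_2$ it gives \eqref{upper}.

Similarly, $-u''/2$ equals $\tr HB^{(4)}=\sum L_{ij}^4\rho_{ij}$ plus a fixed linear combination of traces. Each trace contains $r\ge2$ factors $B^{(m_k)}$ with $\sum m_k=4$, alternating with $r$ factors $H$ or $R$. One of the $m_k$ is at most $2$, and for it
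\[
\|B^{(m_k)}\|_1\le S_{m_k+1}\le\delta^{m_k-3}S_4 .
\]
For the others, $\|B^{(m_k)}\|\le C\delta^{m_k+1}q$ by Lemma \ref{schur}. The powers of $\delta$ cancel, and each trace is at most $CqS_4$. $\blacksquare$

Near an edge of the web some weights are not small. Fix a real $c$ and call a pair $(i,j)$ \emph{parallel} if $\kappa_i+\kappa_j=c$. List the parallel pairs with nonzero weight as $(i_a,j_a)$, $a=1,\dots,m$, and write
\[
\kappa_{i_a}=\tfrac c2-\lambda_a,\qquad\kappa_{j_a}=\tfrac c2+\lambda_a,\qquad\rho_a=\rho_{i_aj_a}.
\]
The numbers $|\lambda_a|$ are distinct and nonzero. Each $\rho_a$ is a constant multiple of $e^{2\lambda_as}$, where $s=x_1+cx_2$. Split $B=B_0+B_1$, where $B_0$ contains the parallel entries. Cauchy's determinant formula gives
\begin{equation}\label{T}
T(s):=\det(1+HB_0)=\sum_{A\subset\{1,\dots,m\}}\ \prod_{a\in A}\rho_a\prod_{\substack{a,b\in A\\a<b}}\Bigl(\frac{\lambda_a-\lambda_b}{\lambda_a+\lambda_b}\Bigr)^2 .
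\end{equation}
If all $\rho_a>0$, then $U=-2\partial_s^2\log T$ is a regular KdV $m$-soliton profile with parameters $|\lambda_a|$. Indeed, division of $T$ by $\rho_a$ gives a sum of the same form, with $\lambda_a$ replaced by $-\lambda_a$ and with positive weights. For $m=0$ we have $T=1$ and $U=0$. Put
\[
\Lambda=\max\{\delta,2|\lambda_1|,\dots,2|\lambda_m|\}.
\]

\begin{theorem}\label{th2}
Let $f_I\neq0$ and $x\in\mathbb{R}^2$. Suppose that $0\le\rho_{ij}(x)\le1$ for the parallel pairs and $|\rho_{ij}(x)|\le e^{-pL_{ij}}$ for the other pairs. If $\delta p\ge6+\log(\Lambda/\delta)$, then $\tau(x)\ne0$ and
\begin{equation}\label{edge}
\Bigl|\log\frac{\tau(x)}{\tau_I(x)T(s)}\Bigr|\le\frac{46\Lambda}{\delta^2}\,E,\qquad|u(x)-U(s)|\le\frac{736\Lambda^3}{\delta^2}\,E,
\end{equation}
where
\begin{equation}\label{E}
E=\sum_{\kappa_i+\kappa_j\ne c}L_{ij}e^{L_{ij}/(2\Lambda)}|\rho_{ij}(x)|\le4n_0\delta e^{-\delta p}.
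\end{equation}
For nonnegative $\Do$, the hypotheses on the weights hold at every $x\in P_I$, for a suitable slope $c$, with $p=\varrho(x)/2$.
\end{theorem}

{\sl Proof.\/} The last statement is Lemma \ref{geom}. For the rest we work at the points $(x_1+\zeta,x_2)$ with complex $\zeta$, $|\zeta|\le1/(2\Lambda)$. Define $m\times m$ matrices
\[
G_{ab}=H_{i_aj_b}=\frac1{\lambda_a+\lambda_b},\qquad M=\diag\{2\lambda_a\rho_a(x)e^{2\lambda_a\zeta}\},\qquad J=\diag\{\operatorname{sgn}\lambda_a\}.
\]
The Hermitian part of $JG$ has zero entries where $\lambda_a\lambda_b<0$. Its two remaining blocks have entries
\[
\frac1{|\lambda_a|+|\lambda_b|}=\int_0^\infty e^{-|\lambda_a|r}e^{-|\lambda_b|r}\,dr,
\]
so it is positive semidefinite. Since $|2\lambda_a\zeta|\le1/2$ and $0<\rho_a(x)\le1$, each diagonal entry of $JM^{-1}$ has real part at least $e^{-1/2}\cos(1/2)/\Lambda>1/(2\Lambda)$. Hence $M^{-1}+G$ is invertible and
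\[
\|(M^{-1}+G)^{-1}\|\le2\Lambda .
\]
In particular $\det(1+HB_0)=\det(1+GM)\ne0$.

The matrix $B_0(1+HB_0)^{-1}$ is $(M^{-1}+G)^{-1}$ bordered by zeros. Therefore $R_0=(1+HB_0)^{-1}H=H-HB_0(1+HB_0)^{-1}H$ satisfies
\[
\|R_0\|\le\frac\pi\delta+\frac{2\pi^2\Lambda}{\delta^2}\le\frac{23\Lambda}{\delta^2}.
\]
On the disc, $\|B_1\|_1\le E$, and Lemma \ref{schur} applies to $B_1$ with $d=p-1/(2\delta)$. It gives the inequality in \eqref{E} and
\[
\|B_1\|\le2.08\,\delta e^{1/2-\delta p}.
\]
By the assumption on $p$, we get $\|R_0B_1\|\le1/2$. Lemma \ref{det} gives $\tau=\tau_IT\det(1+R_0B_1)$. The logarithm of the last factor is thus holomorphic on the disc and bounded by $2\|R_0\|\,\|B_1\|_1\le46\Lambda E/\delta^2$. Cauchy's estimate for its second derivative at $\zeta=0$ completes the proof. $\blacksquare$

We now pass to infinity, for an arbitrary real $\Do$. Let $c\in\mathbb{R}$ and $\epsilon=\pm1$. Among the sets with $f_I\ne0$ that maximize $\epsilon\sum_{i\in I}(\kappa_i-c/2)^2$, choose one with the least $\sum_{i\in I}\kappa_i$. Call the nonzero ratios $f_{I-i+j}/f_I$ with $\kappa_i+\kappa_j=c$ the \emph{ray coefficients} of $(c,\epsilon)$. They can exist only if $c$ is a slope. For generic $\kappa_n$, the first part of the next theorem reproduces the rays found in \cite{BC,KW2}.

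\begin{theorem}\label{th3}
Let $\Do$ be real, and let $I$ be chosen as above. As $\epsilon x_2\to+\infty$ with $s=x_1+cx_2$ bounded,
\begin{equation}\label{ray}
\tau(x)=\tau_I(x)\bigl(T(s)+O(e^{-\gamma|x_2|})\bigr),
\end{equation}
where $\gamma>0$ is the least value of $L_{ij}|\kappa_i+\kappa_j-c|$ over the nonparallel pairs with nonzero weight. If there are no such pairs, the remainder vanishes.

The potential is bounded outside some compact set if and only if all ray coefficients, for all $(c,\epsilon)$, are positive. In that case the real zeros of $\tau$ form a bounded set.
\end{theorem}

{\sl Proof.\/} The exponent in \eqref{rho} equals
\[
(\kappa_j-\kappa_i)s+\bigl((\kappa_j-c/2)^2-(\kappa_i-c/2)^2\bigr)x_2 .
\]
By the choice of $I$, every nonparallel weight is $O(e^{-\gamma|x_2|})$. By Lemma \ref{det}, $\tau/\tau_I$ is a polynomial in the weights. This gives \eqref{ray}, locally uniformly in complex $s$, so it may be differentiated in $s$.

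The minimality of $\sum\kappa_i$ implies that all $\lambda_a>0$. Up to a nonzero constant, $T(s)$ is the determinant of the real symmetric matrix
\[
\diag\Bigl\{\frac1{2\lambda_a\rho_a|_{s=0}}\Bigr\}+\Bigl(\frac{e^{(\lambda_a+\lambda_b)s}}{\lambda_a+\lambda_b}\Bigr)_{a,b}.
\]
The second term tends to zero as $s\to-\infty$, and its least eigenvalue tends to $+\infty$ as $s\to+\infty$. So if a ray coefficient is negative, an eigenvalue of the sum passes through zero, and $T(s_0)=0$ for some real $s_0$. Then $U$ has a pole at $s_0$. Since $u\to U(s)$ for $s\ne s_0$ near $s_0$, the potential is unbounded outside every compact set.

Conversely, let all ray coefficients be positive. Any sequence $x\to\infty$ has a subsequence that lies in one face and along which all weights of that face converge. If all the limits vanish, Theorem \ref{th1} gives $\tau\ne0$ eventually and $u\to0$. Otherwise some $\rho_{ij}$ has a nonzero limit. Then $x_1+cx_2$ is bounded for $c=\kappa_i+\kappa_j$, and we may assume $\epsilon x_2\to+\infty$ for one sign $\epsilon$. Now \eqref{ray} applies with $T>0$, so eventually $\tau\ne0$ and $u$ is bounded. $\blacksquare$

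Let us compare these results with Theorem 3.1 of \cite{BPP}. There $I_n=\{n,\dots,n+N_b-1\}$, with indices taken modulo $\No$, and $z_n=f_{I_n}>0$.

If all $z_n\ne0$, the set $I$ of Theorem \ref{th3} consists of the $N_b$ parameters nearest to $c/2$ or farthest from it. It is therefore one of the $I_n$, and the ray coefficients are the ratios $(z_{n+1}/z_n)^{\pm1}$. So in this case $u$ is bounded at infinity exactly when all $z_n$ have the same sign.

In the $n$th sector all weights of $I_n$ tend to zero, by Lemma 3.1 of \cite{BPP}. Then \eqref{logtau} and \eqref{tails} replace the term $o(1)$ by explicit first corrections with remainders. The $N_aN_b$ inequalities \eqref{hyp} say where these formulas begin to hold. Along the $n$th ray, Theorem \ref{th2} applies with $m=1$, taking for $I$ whichever of $I_n$ and $I_{n+1}$ has the larger term. The remainder is then bounded by \eqref{edge}.

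\section{Regular potentials}

In this section $\Do$ is nonnegative. For fixed $x$, the numbers $\tau_I/\tau$ are probabilities on the sets $I$. The function $w=-u/2$ is the variance of $\xi(I)=\sum_{i\in I}\kappa_i$, and $\partial_{x_1}^2w$ is its fourth cumulant.

We use the Temperley--Lieb expansion of Lam \cite[Theorems 2.1 and 3.1]{Lam}, which is the Grassmannian form of a result of Rhoades and Skandera \cite{RS}. If all maximal minors $\Delta_I$ of a full-rank matrix are nonnegative, there are numbers $F_{\pi,Z}\ge0$ such that, for all $I$ and $J$,
\begin{equation}\label{TL}
\Delta_I\Delta_J=\sum_\pi F_{\pi,I\cap J}.
\end{equation}
Here $\pi$ runs over the noncrossing perfect matchings of the symmetric difference of $I$ and $J$ in which each pair joins an element of $I$ to an element of $J$. The number $F_{\pi,Z}$ depends only on the matrix, on $\pi$ and on the set $Z$.

\begin{lemma}\label{loops}
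Let $I$ and $J$ be independent samples. Then $\xi(I)-\xi(J)$ can be represented as $\sum_r\epsilon_r\ell_r$. Here $(\ell_r)$ is a random finite list of numbers $\ell_r\ge\delta$, which is empty exactly when $I=J$. Given this list, the $\epsilon_r$ are independent symmetric signs.
\end{lemma}

{\sl Proof.\/} Apply \eqref{TL} to $e^K\Do$ and to the transpose of $\Vo$. This writes $\tau_I\tau_J$ as a sum of nonnegative terms indexed by triples $(Z,\pi,\pi')$, with $Z=I\cap J$. Draw $\pi$ in the upper half-plane and $\pi'$ in the lower half-plane, using semicircles with endpoints at the $\kappa_n$. The result is a family of disjoint simple closed curves.

For a fixed triple, the compatible pairs $(I,J)$ are obtained by assigning the points of each curve alternately to $I$ and to $J$. There are two choices for each curve, and all choices carry the same term. Orient each curve so that it crosses the real axis upward at points of $I$ and downward at points of $J$. Upward and downward crossings of a simple closed curve alternate along the axis. Hence the $r$th curve contributes $\pm\ell_r$ to $\xi(I)-\xi(J)$, where $\ell_r\ge\delta$ is the length of the part of the axis inside it. The sign is determined by the choice made for this curve. $\blacksquare$

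By a \emph{crest} we mean a local maximum of $|u|$ on a horizontal line.

\begin{theorem}\label{th4}
Let $\Do$ be nonnegative. Then:
\begin{enumerate}
\item $S_2(x)\le|u(x)|\le3S_2(x)$ wherever $\delta d(x)\ge5$, the weights being those of the face containing $x$;
\item $|u|\ge\delta^2/2$ on $\Gamma$, whereas $|u|<\delta^2/2$ wherever $\delta d(x)\ge4+\log n_0$;
\item $\partial_{x_1}^2u\le\delta^2u+3u^2$ on the whole plane;
\item at every crest, $|u|\ge\delta^2/3$ and $d(x)\le C/\delta$.
\end{enumerate}
\end{theorem}

{\sl Proof.\/} The first statement follows from \eqref{tails}, because the weights are nonnegative and $110e^{-5}<1$. The upper bound in the second statement follows from \eqref{upper}.

Let $g=\xi(I)-\xi(J)$ as in Lemma \ref{loops}. Then
\[
|u|=\mathbb{E}g^2=\mathbb{E}\sum_r\ell_r^2\ge\delta^2\,\mathbb{P}(I\ne J)\ge\delta^2\Bigl(1-\max_I\frac{\tau_I}\tau\Bigr).
\]
On $\Gamma$ the maximum is attained at least twice, so it is at most $1/2$. This completes the second statement. Next,
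\[
2\partial_{x_1}^2w+12w^2=\mathbb{E}g^4\ge\mathbb{E}\sum_r\ell_r^4\ge\delta^2\,\mathbb{E}\sum_r\ell_r^2=2\delta^2w,
\]
which is the third statement.

At a crest $\partial_{x_1}^2w\le0$ and $w>0$, so $w\ge\delta^2/6$. Finally, $S_4>0$: otherwise $Y=0$ in the proof of Lemma \ref{det}, and $\Do$ would have only one nonzero maximal minor. By the third part of Theorem \ref{th1}, $\partial_{x_1}^2|u|\ge(2-Cq)S_4>0$ once $\delta d(x)$ exceeds an absolute constant. There are no crests at such points. $\blacksquare$

\section{Concluding remarks}

The scale $1/\delta$ in Theorem \ref{th1} is optimal, and the constant $2.1$ cannot be replaced by a number below $\log3$. To see this, take $N_b=1$ and the parameters $n\delta$, $|n|\le k$. Let the entry of $\Do$ be $1$ for $n=0$ and $-q^{|n|}$ otherwise, where $q>0$ solves $2(q+\dots+q^k)=1$. Then $\tau(0)=0$, while $\delta d(0)=\log(1/q)\to\log3$ as $k\to\infty$. This is the classical example for polynomials (see \cite{AKNR}). Theorem \ref{th1} shows that passing from one exponential sum to a Wronskian of any size loses less than a factor of two in this distance. We have not determined the best constant.

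The coefficient $4n_0$ in \eqref{upper} is optimal even for regular potentials. Take $N_b=n_0$ and $\No=3n_0$, with parameters in the triples $\{rk-\delta,\,rk,\,rk+\delta\}$, $r=1,\dots,n_0$, where $k$ is large. Let the $r$th column of $\Do$ equal $(q,1,q)$ on the $r$th triple and zero elsewhere, with $0<q<1$. This matrix is nonnegative. Let $I$ be the set of central points. As $k\to\infty$, the ratios of the relevant Vandermonde minors tend to $1$, so
\[
\frac{\tau}{\tau_I}(x_1,0)\to(1+2q\cosh\delta x_1)^{n_0},\qquad e^{-\delta d(0)}\to q,\qquad|u(0)|\to\frac{4n_0\delta^2q}{1+2q}.
\]
The choice $q=1/(4n_0)$ shows that the term $\log n_0$ in Theorem \ref{th4} is also necessary. Thus the region where $|u|\ge\delta^2/2$ may widen logarithmically with the number of solitons, while the singularities, and the crests of regular potentials, stay within a fixed distance of the web. The lower bound in the second part of Theorem \ref{th4} and the inequality in its third part become equalities for a single soliton with parameters at distance $\delta$.

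We do not claim that the powers of $\Lambda/\delta$ in Theorem \ref{th2} are optimal. Nor do we give an approximation of the potential near the vertices, where solitons of different slopes interact.

\end{document}
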